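\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hy}[1]{(\mathbf H_{#1})}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The exact range of It\^o's formula\\ for stochastic systems with memory and jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The state of a stochastic system with memory is a piece of trajectory, and in general it does not evolve as a semimartingale. Ba\~nos, Cordoni, Di Nunno, Di Persio and R\o se obtained an It\^o formula for such systems with jumps, on the space $L^p\times\R^d$, for functionals whose gradient takes values in $W^{1,q}$, $1/p+1/q=1$. We determine how much regularity this formula needs. For any given solution with non-trivial noise, and an initial segment no rougher than the noise, it holds for all functionals with a gradient of class $C^\gamma$ into $W^{\alpha,q}$ if and only if $\alpha>0$ and $\alpha+(1+\gamma)\beta>1$. Here $\gamma\ge0$ is not a positive integer, $\beta=1/p$ if the solution has jumps, and $\beta=1/2$ otherwise. Outside this range, critical line included, the forward integral in the formula can diverge. For twice differentiable functionals with no Sobolev regularity, and $\beta=1/2$, we give a necessary and sufficient condition on the Hessian for the forward integral to exist, and we compute the additional term that then appears.
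\end{abstract}

\section{Introduction}

When the coefficients of a stochastic equation depend on the last $r$ units of time, the natural state variable is the pair formed by the present value $X(t)$ and the \emph{segment} $X_t=\{X(t+\theta):\theta\in[-r,0]\}$. The segment moves by translation of a rough path, so the classical It\^o formula does not apply to its functionals.

Several substitutes are available. The functional calculus of Cont and Fourni\'e \cite{CF} assumes that a horizontal derivative exists. Flandoli, Russo and Zanco \cite{FRZ} assume a cancellation between the time derivative and the translation term. Bouchard, Loeper and Tan \cite{BLT} identify the martingale part under first order assumptions. The calculus via regularisation of Russo and Vallois \cite{RV} instead expresses the motion of the segment by a \emph{forward integral}. For continuous processes, Di Girolami and Russo \cite{DGR} proved that this integral exists when the functional is twice differentiable and its Hessian is continuous into a suitable space, built for instance from square integrable kernels and diagonal measures. See also \cite{DFR}, and \cite{CR} for the link with horizontal derivatives.

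Jumps were brought into this approach by Ba\~nos, Cordoni, Di Nunno, Di Persio and R\o se \cite{B}. They consider the stochastic functional delay differential equation (SFDDE)
\begin{equation}\label{sfdde}
\begin{split}
dX(t)&=f(t,X_t,X(t))\,dt+g(t,X_t,X(t))\,dW(t)+\int_{\R_0}h(t,X_t,X(t-))(z)\,\tilde N(dt,dz),\\
(X_0,X(0))&=(\eta,x),
\end{split}
\end{equation}
in $M^p=L^p((-r,0);\R^d)\times\R^d$, $2\le p<\infty$. Their It\^o formula \cite[Theorem 3.6]{B} states that $F(t,X_t,X(t))$ is the sum of the usual finite dimensional terms and of the forward integral $\int\langle DF,dX_s\rangle$. The gradient $DF$ with respect to the segment is required to take values in $W^{1,q}$, with a uniformly continuous weak derivative.

The aim of this paper is to find the whole range of validity of that formula. We measure $DF$ by its Sobolev regularity $\alpha$ in the delay variable and by its H\"older regularity $\gamma$ as a function of the state. Theorem \ref{main} shows that, for every solution with jumps and an admissible initial segment, the formula holds on the corresponding class of functionals exactly when
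\[
\alpha>0\qquad\text{and}\qquad \alpha+\frac{1+\gamma}{p}>1 .
\]
For continuous solutions, $p$ is replaced by $2$ in this condition. Thus, if $DF$ is merely continuous, $W^{1,q}$ can be replaced by $W^{\alpha,q}$ for any $\alpha>1/q$, but in the presence of jumps not by $W^{1/q,q}$. If $DF$ is smooth, any $\alpha>0$ is enough, for every $p$. At $\alpha=0$ the forward integral can diverge even for quadratic functionals. Theorem \ref{second} describes this last case by a necessary and sufficient condition, when $p=2$ or the solution is continuous.

For $\gamma<1$, the count of exponents is of the kind found in Young integration \cite{Y} and in the commutator estimate of \cite{CET}. It cannot go beyond $\alpha>1-2/p$. To reach the remaining range, we sum Taylor polynomials over dyadic blocks, as in the sewing lemma \cite{Gu}, and we estimate the resulting multilinear sums with random signs, a device going back to Littlewood \cite{Li}. The counterexamples are built by the classical gliding hump method. The one for $\gamma=0$ also uses rapid oscillations to prescribe a gradient, in the spirit of \cite{Al,Na}.

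Section \ref{s2} contains the notation and the assumptions. In Section \ref{s3} we state the main theorem and prove its positive part, and in Section \ref{s4} we prove optimality. Section \ref{s5} treats the case $\alpha=0$. Two estimates for bilinear forms are deferred to the Appendix.

\section{Delay equations with jumps and their functionals}\label{s2}

\subsection{Notation}

Fix $r,T>0$, $p\in[2,\infty)$ and $q=p/(p-1)$. We write $\|\cdot\|$ for the norm of $L^p=L^p((-r,0);\R^d)$ and $\langle\cdot,\cdot\rangle$ for the pairing of $L^q$ with $L^p$. In \eqref{sfdde}, $W$ is a Brownian motion and $\tilde N$ a compensated Poisson random measure with L\'evy measure $\nu$. Both may be multidimensional. As in \cite[Section 3]{B}, the coefficients are deterministic, Lipschitz and of linear growth on $M^p$, uniformly in $t$, with $h$ taking values in $L^2(\nu)\cap L^p(\nu)$. The initial datum belongs to $L^p(\Omega,\mathcal F_0;M^p)$. There is then a unique solution \cite[Section 2]{B}. We put $X(t)=X(T)$ for $t>T$.

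The map $s\mapsto X_s$ is continuous in $L^p$. The only other property of the equation that we use is the decomposition
\begin{equation}\label{dec}
dX(t)=\mu(t)\,dt+dM(t),\qquad d\Tr\langle M\rangle_t=c(t)\,dt,\qquad \sup_t\big(|\mu(t)|+c(t)\big)<\infty\ \text{ a.s.}
\end{equation}
on $[0,T]$, where $M$ is a locally square integrable martingale and $\mu,c$ are predictable. The process $x+\int\one_{\{|\mu|+c\le n\}}dX$ equals $X$ with probability tending to one as $n\to\infty$. In statements about convergence or boundedness in probability we may therefore assume that $\mu$ and $c$ are bounded by a constant. We call this \emph{localising}. After localising, Doob's inequality gives
\begin{equation}\label{osc}
\E\,O_s^2\le C\eps,\qquad\text{where }O_s:=\sup_{0\le v\le\eps}|X(s+v)-X(s)|,\quad s\ge0,\ \eps\le1 .
\end{equation}
If $X$ is continuous on $[0,T]$, then it is H\"older continuous there of every order less than $1/2$, by localisation, the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion. In general, $X$ has a.s.\ finite $\varrho$-variation on $[0,T]$ for every $\varrho>2$, as does every semimartingale \cite{Le}.

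For $\alpha\in[0,1]$, let $W^{\alpha,q}$ be the Sobolev--Slobodeckij space on $(-r,0)$, with $W^{0,q}=L^q$. For $\zeta\in L^p$ set
\[
\|\zeta\|_{-\alpha}:=\sup\{\langle\varphi,\zeta\rangle:\|\varphi\|_{W^{\alpha,q}}\le1\}.
\]
For $0<\alpha<1$, $W^{\alpha,q}$ is the real interpolation space $(L^q,W^{1,q})_{\alpha,q}$, see \cite{Tr}. Hence
\begin{equation}\label{interp}
\|\varphi\|_{W^{\alpha,q}}\le C\|\varphi\|_{L^q}^{1-\alpha}\|\varphi\|_{W^{1,q}}^\alpha,\qquad
\|\zeta\|_{-\alpha}\le C\big(\ell^\alpha\|\zeta\|+\ell^{\alpha-1}\|\zeta\|_{-1}\big),\quad \ell>0.
\end{equation}
For $0\le\alpha<1/q$, extension by zero $\varphi\mapsto\bar\varphi$ is bounded into $W^{\alpha,q}(\R)$, see \cite{Tr}. Thus $\|\bar\varphi(\cdot+\ell)-\bar\varphi\|_{L^q(\R)}\le C\ell^\alpha\|\varphi\|_{W^{\alpha,q}}$. By duality, for such $\alpha$, for $\zeta\in L^p$ supported in $[-\ell,0]$, and for the segments of a path $Y\in L^p(-r,\infty)$,
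\begin{equation}\label{zero}
\|\zeta\|_{-\alpha}\le C\ell^\alpha\|\zeta\|,\qquad \|Y_\ell-Y_0\|_{-\alpha}\le C\ell^\alpha\|Y\|_{L^p(-r,\infty)}.
\end{equation}

\subsection{The functionals}

We write $F\in C^{1,1,2}$ if $F:[0,T]\times L^p\times\R^d\to\R$ is jointly continuous together with $\partial_tF$, $\nabla_xF$, $\nabla_x^2F$ and the Fr\'echet gradient $DF\in L^q$ in the second variable. Throughout, $\alpha\in[0,1]$ and $\gamma\in[0,\infty)\setminus\{1,2,\dots\}$.

\begin{assumption}[$\mathbf H_{\alpha,\gamma}$]
The functional $F$ is in $C^{1,1,2}$ and $DF$ takes values in $W^{\alpha,q}$. Moreover:
\begin{itemize}
\item If $\gamma<1$, then for each compact set $K$ the modulus
\[
\varpi_K(\delta):=\sup\big\{\|DF(t,\eta+\zeta,x)-DF(t,\eta,x)\|_{W^{\alpha,q}}:(t,\eta,x)\in K,\ \|\zeta\|\le\delta\big\}
\]
tends to $0$ and is $O(\delta^\gamma)$ as $\delta\to0$.
\item If $\gamma>1$, then $DF:[0,T]\times L^p\times\R^d\to W^{\alpha,q}$ is $\lfloor\gamma\rfloor$ times differentiable, and its last derivative is locally H\"older continuous of order $\gamma-\lfloor\gamma\rfloor$.
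\end{itemize}
\end{assumption}

The assumption becomes weaker when $\alpha$ or $\gamma$ decreases. The hypothesis of \cite[Theorem 3.6]{B}, with a modulus of continuity independent of $(t,x)$ as in the proof given there, implies $\Hy{1,0}$.

\begin{example}
Let $F(\eta)=\phi\big(\int_{-r}^0|\theta|^{-a}\eta(\theta)\,d\theta\big)$, where $\phi$ is smooth and non-constant and $0<a<1/q$. The gradient of this distributed delay is not $W^{1,q}$-valued. However, $\Hy{\alpha,\gamma}$ holds for all $\gamma$ and all $\alpha<1/q-a$.
\end{example}

\section{It\^o's formula}\label{s3}

We use the abbreviations
\[
z_s=(s,X_s,X(s)),\qquad z_{s-}=(s,X_s,X(s-)),\qquad \Delta^\eps_s=X_{s+\eps}-X_s .
\]
The approximations of the forward integral and the finite dimensional terms are
\begin{align*}
I^\eps_t(F)&=\frac1\eps\int_0^t\langle DF(z_s),\Delta_s^\eps\rangle\,ds,\\
\mathcal J_t(F)&=\int_0^t\partial_tF(z_s)\,ds+\int_0^t\nabla_xF(z_{s-})\cdot dX(s)+\frac12\int_0^t\Tr\big[\nabla^2_xF(z_s)\,d[X]^c_s\big]\\
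&\quad+\sum_{0<s\le t}\Big(F(z_s)-F(z_{s-})-\nabla_xF(z_{s-})\cdot\big(X(s)-X(s-)\big)\Big),
\end{align*}
where $d[X]^c_s=gg^*(z_s)\,ds$. We say that \emph{It\^o's formula holds for $F$} if $I^\eps(F)$ converges uniformly on $[0,T]$ in probability (ucp) as $\eps\downarrow0$, and its limit $\int_0^\cdot\langle DF(z_s),dX_s\rangle$ satisfies
\begin{equation}\label{ito}
F(z_t)=F(z_0)+\mathcal J_t(F)+\int_0^t\langle DF(z_s),dX_s\rangle,\qquad t\in[0,T].
\end{equation}
This is the conclusion of \cite[Theorem 3.6]{B}, with the left limits written out.

\begin{definition}\label{index}
Suppose that the quadratic variation of $X$ on $[0,T]$ is not a.s.\ zero.
\begin{itemize}
\item If $X$ jumps on $(0,T]$ with positive probability, set $\beta=1/p$. The initial datum is \emph{admissible} if $\eta$ has a.s.\ finite $\varrho$-variation for every $\varrho>2$.
\item Otherwise set $\beta=1/2$. The initial datum is \emph{admissible} if, a.s., $\eta$ is H\"older continuous of every order less than $1/2$ and $\eta(0)=x$.
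\end{itemize}
\end{definition}

Admissibility asks of the initial segment only the regularity that the solution has on $[0,T]$.

\begin{theorem}[It\^o's formula and its range]\label{main}
Let $X$ solve \eqref{sfdde}.
\begin{description}
\item[(i)] In the setting of Definition \ref{index}, with an admissible initial datum, the following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha>0$ and $\alpha+(1+\gamma)\beta>1$;
\item[(b)] It\^o's formula holds for every $F$ satisfying $\Hy{\alpha,\gamma}$;
\item[(c)] $I_T^\eps(F)$ converges in probability for every $F$ satisfying $\Hy{\alpha,\gamma}$.
\end{enumerate}
The implication from (c) to (a) does not require admissibility.
\item[(ii)] Under $\Hy{1,0}$, It\^o's formula holds for every initial datum. For each $\alpha<1$ and each $\gamma$ there is a deterministic continuous initial segment for which (c) fails.
\end{description}
\end{theorem}

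\begin{remark}
By monotonicity, part (i) also settles the classes $C^\gamma$ with $\gamma=1,2,\dots$, except at the finitely many points with $\alpha=1-(1+\gamma)\beta>0$. We make no claim at those points.
\end{remark}

\subsection{Reduction to a Taylor remainder}

Put
\[
R^\eps_s=F(s,X_{s+\eps},X(s))-F(z_s)-\langle DF(z_s),\Delta^\eps_s\rangle,\qquad \Gamma_t=F(z_t)-F(z_0)-\mathcal J_t(F).
\]
The process $\Gamma$ is continuous, because $F(z_t)$ and $\mathcal J_t(F)$ have the same jumps. The next result needs some care, since $X_{s+\eps}$ is not $\mathcal F_s$-measurable and no mixed derivative of $F$ is assumed to exist.

\begin{proposition}\label{red}
Assume $\Hy{\alpha,\gamma}$ with $\gamma<1$ and $\alpha+(1+\gamma)(\frac12+\frac1p)>1$. Then, for any initial datum,
\[
I^\eps_t(F)+\frac1\eps\int_0^tR^\eps_s\,ds\longrightarrow\Gamma_t\qquad\text{ucp}.
\]
\end{proposition}

\begin{proof}
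We localise, and we extend $F$ to times up to $2T$ by $F(T+u,\cdot)=2F(T,\cdot)-F(T-u,\cdot)$. Lowering $\alpha$ if necessary, we may assume that $\alpha<1/q$. Let
\[
\zeta_s(\theta)=\big(X(s+\eps+\theta)-X(s)\big)\one_{\{\theta>-\eps\}},\qquad \hat X_s=X_{s+\eps}-\zeta_s .
\]
Then $\hat X_s$ is $\mathcal F_s$-measurable and $\|\zeta_s\|\le\eps^{1/p}O_s$. For fixed $s$ put $\Phi_\lambda(t,y)=F(t,X_{s+\eps},y)-F(t,X_{s+\eps}-\lambda\zeta_s,y)$. We have
\begin{equation}\label{split}
F(z_{s+\eps})-F(z_s)=\langle DF(z_s),\Delta_s^\eps\rangle+R^\eps_s+A_s+B_s,
\end{equation}
where
\[
A_s=\Phi_1(s+\eps,X(s+\eps))-\Phi_1(s,X(s)),\qquad B_s=F(s+\eps,\hat X_s,X(s+\eps))-F(s,\hat X_s,X(s)).
\]

\emph{The term $A_s$.} Fix $\omega$, let $\rho=\sup_{[0,T]}|X|$, and consider the compact set $K=[0,2T]\times\{X_u:u\le2T\}\times\{|y|\le\rho+1\}$. Choose $\delta_0>0$ such that $\varpi_K(\delta)\le C\delta^\gamma$ for $\delta\le\delta_0$, and such that $\nabla_xF$ and $\nabla_x^2F$ are bounded within distance $\delta_0$ of $K$. Put $e_s=\|\zeta_s\|^\gamma\|\zeta_s\|_{-\alpha}$.

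If $2\lambda\|\zeta_s\|\le\delta_0$, a first order expansion at $X_{s+\eps}$ gives
\[
|2\Phi_\lambda-\Phi_{2\lambda}|\le C\lambda^{1+\gamma}e_s\le C\qquad\text{for }|y|\le\rho+1.
\]
The second derivatives in $y$ of this function are bounded. The inequality $|\nabla u(y)|\le2\tau^{-1}\sup|u|+\tau\sup|\nabla^2u|$, with suprema over the ball of radius $\tau\le1$ around $y$, therefore yields
\[
|\nabla_y(2\Phi_\lambda-\Phi_{2\lambda})|\le C(\lambda^{1+\gamma}e_s)^{1/2}\qquad\text{for }|y|\le\rho .
\]
For small $\eps$ and $\zeta_s\neq0$, choose $k$ with $\delta_0/2<2^k\|\zeta_s\|\le\delta_0$ and write
\[
\Phi_1=\sum_{j=0}^{k-1}2^{-j-1}\big(2\Phi_{2^j}-\Phi_{2^{j+1}}\big)+2^{-k}\Phi_{2^k}.
\]
Since $\gamma<1$, we obtain $|\nabla_y\Phi_1|\le C(e_s^{1/2}+\|\zeta_s\|)$ for $|y|\le\rho$. Also $\partial_t\Phi_1\to0$ uniformly, by continuity and compactness. Hence
\[
\frac1\eps\int_0^T|A_s|\,ds\le o(1)+C(\omega)\Big(\frac1\eps\int_0^T(e_s+\|\zeta_s\|^2)\,ds\Big)^{1/2}\Big(\frac1\eps\int_0^TO_s^2\,ds\Big)^{1/2}.
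\]
By \eqref{osc} and \eqref{zero}, $\E e_s\le C\eps^{\alpha+(1+\gamma)(1/2+1/p)}=o(\eps)$ and $\E\|\zeta_s\|^2=o(\eps)$, uniformly in $s$. So the right-hand side tends to $0$ in probability.

\emph{The term $B_s$.} Apply the finite dimensional It\^o formula on $[s,s+\eps]$, with the $\mathcal F_s$-measurable parameter $\hat X_s$. It gives the increment $\mathcal J_{s+\eps}-\mathcal J_s$ with $X_u$ replaced by $\hat X_s$. Let $w_\eps$ be the supremum of the changes which this replacement causes in $\partial_tF$, $\nabla_xF$ and $\nabla^2_xF$, over $s\le T$, $u\in[s,s+\eps]$ and $|y|\le\rho$. Then $w_\eps\to0$ a.s., and
\begin{equation}\label{Bs}
|B_s-(\mathcal J_{s+\eps}-\mathcal J_s)-Z_s|\le Cw_\eps\big(\eps+\Tr[X]_{s+\eps}-\Tr[X]_s\big),
\end{equation}
where
\[
Z_s=\int_s^{s+\eps}\big(\nabla_xF(u,\hat X_s,X(u-))-\nabla_xF(z_{u-})\big)\cdot dM(u).
\]
The right-hand side of \eqref{Bs}, integrated against $ds/\eps$, tends to $0$.

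On $\{w_\eps\le\delta\}$ we may replace the integrand of $Z_s$ by zero wherever its modulus exceeds $\delta$. For each $a\in[0,\eps)$, the modified variables $Z_{a+i\eps}$ are martingale differences with second moments at most $C\delta^2\eps$. By Doob's inequality, they satisfy
\[
\E\sup_{t\le T}\Big|\frac1\eps\int_0^tZ_s\,ds\Big|\le\frac1\eps\int_0^\eps\E\max_{k:\,a+k\eps\le T}\Big|\sum_{i=0}^kZ_{a+i\eps}\Big|\,da\le C\delta .
\]
As $\delta$ is arbitrary, $\eps^{-1}\int_0^\cdot Z_s\,ds\to0$ ucp.

It follows from \eqref{split} that the expression in the statement differs from $\eps^{-1}\int_0^t(\Gamma_{s+\eps}-\Gamma_s)\,ds$ by a term tending to $0$ ucp. The latter integral converges uniformly to $\Gamma_t$, since $\Gamma$ is continuous and $\Gamma_0=0$.
\end{proof}

It remains to prove that, along almost every path,
\begin{equation}\label{goal}
\frac1\eps\int_0^T|R^\eps_s|\,ds\longrightarrow0 .
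\end{equation}
In the next two propositions the path is fixed, and constants may depend on it.

\subsection{The case $\gamma<1$}

\begin{proposition}\label{low}
The limit \eqref{goal} holds under $\Hy{1,0}$. It also holds under $\Hy{\alpha,\gamma}$, with $0<\alpha<1$ and $\gamma<1$, provided that
\begin{equation}\label{besov}
\|X(\cdot+\ell)-X\|_{L^p(-r,\infty)}\le C\ell^b,\qquad0<\ell\le1,
\end{equation}
for some $b>0$ with $\alpha+(1+\gamma)b>1$.
\end{proposition}

\begin{proof}
Let $\mathcal N(\ell)=(\int_0^T\|\Delta_s^\ell\|_{-\alpha}^p\,ds)^{1/p}$ and let $K$ be the closure of $\{z_s:s\le T\}$. Taylor's formula gives
\begin{equation}\label{tay}
\frac1\eps\int_0^T|R_s^\eps|\,ds\le C\,\varpi_K\Big(\sup_{s\le T}\|\Delta_s^\eps\|\Big)\frac{\mathcal N(\eps)}\eps .
\end{equation}
For $Y\in L^p(-r,\infty)$ and $\varphi\in W^{1,q}$,
\[
\langle\varphi,Y_{s+\ell}-Y_s\rangle=\int_s^{s+\ell}\big(\varphi(0)\cdot Y(u)-\varphi(-r)\cdot Y(u-r)-\langle\varphi',Y_u\rangle\big)\,du .
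\]
Consequently $(\int_0^T\|Y_{s+\ell}-Y_s\|_{-1}^p\,ds)^{1/p}\le C\ell\|Y\|_{L^p(-r,\infty)}$. Taking $Y=X-X(T)$ gives $\mathcal N(\eps)\le C\eps$ when $\alpha=1$, which proves the first claim.

For the second, lower $b$ slightly if needed, so that $\alpha+b\ne1$. Take $Y=X(\cdot+\ell)-X$, for which $Y_{s+\ell}-Y_s=\Delta_s^{2\ell}-2\Delta_s^\ell$. By \eqref{interp} and \eqref{besov},
\[
\mathcal N(\ell)\le\tfrac12\mathcal N(2\ell)+C\ell^{\alpha+b}.
\]
Iterating from $\ell=\eps$ up to a scale of order one gives $\mathcal N(\eps)\le C\eps^{\min(\alpha+b,1)}$. If $\alpha+b>1$, we conclude from \eqref{tay} because $\varpi_K(0+)=0$. If $\alpha+b<1$, we use $\|\Delta_s^\eps\|\le C\eps^b$ to bound \eqref{tay} by $C\eps^{\alpha+(1+\gamma)b-1}$.
\end{proof}

\subsection{The case $\gamma>1$}

While a jump lies in the window, $\|\Delta^\eps_s\|$ is of order $\eps^{1/p}$. Estimating each $R^\eps_s$ separately then requires $\alpha+2/p>1$, however smooth $F$ is. The gain comes from the fact that a given jump occupies different places in the window at different times.

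\begin{proposition}\label{high}
Assume $\Hy{\alpha,\gamma}$ with $0<\alpha<1/q$, $1<\gamma<p-1$ and $\sigma:=\alpha+(1+\gamma)/p-1>0$. If the path has finite $\varrho$-variation on $[-r,T]$ for every $\varrho>2$, then \eqref{goal} holds.
\end{proposition}

\begin{proof}
Fix $a\in[0,\eps)$, and let $i\ge0$ run over the integers with $s_i:=a+i\eps\le T$. Write $z_i=z_{s_i}$ and $\Delta_i=\Delta^\eps_{s_i}$. We regard both as elements of $E=\R\times L^p\times\R^d$, identifying $\Delta_i$ with $(0,\Delta_i,0)$. By averaging over $a$, it suffices to show that $\sum_i|R^\eps_{s_i}|\to0$ uniformly in $a$.

Fix $\varrho\in(2,p)$ and put $\delta=\frac12-\frac1\varrho$. We write $A\lesssim B$ for $A\le C\eps^{-c\delta}B$, where $c$ depends only on $p$ and $C$ is independent of $\eps$ and $a$. Fixed powers of $\log(1/\eps)$ are absorbed by this notation. Let $V(u)$ be the $\varrho$-th power of the $\varrho$-variation of the path on $[-r,u]$, with $V=0$ to the left of $-r$. Then $V$ is bounded and non-decreasing, and $|X(v)-X(u)|^\varrho\le V(v)-V(u)$ for $u<v$.

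Let $\xi_i$ be independent symmetric signs on an auxiliary probability space, with expectation $\E_\xi$. We write $\tn{Z}=(\E_\xi\|Z\|_E^p)^{1/p}$ and $\tn{Z}_{-\alpha}=(\E_\xi\|Z\|_{-\alpha}^p)^{1/p}$.

\emph{Step 1: random sums of increments.} Consider at most $C/\eps$ intervals $(u_i,v_i]\subset[u,u+H]$, where $u\ge0$ and $H\le C$, which cover each point at most $N$ times. For $\theta\ge-r$, the inequalities of Khintchine and H\"older give
\begin{align*}
\Big(\E_\xi\Big|\sum_i\xi_i\big(X(v_i+\theta)-X(u_i+\theta)\big)\Big|^p\Big)^{1/p}
&\le C\eps^{-\delta}\Big(\sum_i|X(v_i+\theta)-X(u_i+\theta)|^\varrho\Big)^{1/\varrho}\\
&\lesssim N^{1/2}\big(V(u+H+\theta)-V(u+\theta)\big)^{1/p}.
\end{align*}
Since $\int(V(u+H+\theta)-V(u+\theta))\,d\theta\le CH$, it follows that
\begin{equation}\label{kh}
\Big(\E_\xi\Big\|\sum_i\xi_i\big(X(v_i+\cdot)-X(u_i+\cdot)\big)\Big\|_{L^p(-r,\infty)}^p\Big)^{1/p}\lesssim N^{1/2}H^{1/p}.
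\end{equation}
For disjoint intervals, \eqref{kh} and the pointwise estimate at $\theta=0$ give
\begin{equation}\label{khz}
\tn{\textstyle\sum_i\xi_i(z_{v_i}-z_{u_i})}\lesssim\big(H+V(u+H)-V(u)\big)^{1/p}.
\end{equation}

\emph{Step 2: the negative norm.} Put $\kappa=\min(\alpha,\frac12)$. We claim that, if $\eps\le H\le 2T$ and $B$ consists of at most $H/\eps$ consecutive indices, then
\begin{equation}\label{neg}
\tn{\textstyle\sum_{i\in B}\xi_i\Delta_i}_{-\alpha}\lesssim(\eps/H)^\kappa H^{\alpha+1/p}.
\end{equation}
Let $L\in[1,2)$ be of the form $2^j\eps$. Then
\[
\Delta^\eps_s=\frac\eps L\Delta_s^L-\sum_{\ell=\eps,2\eps,4\eps,\dots,L/2}\frac\eps{2\ell}\big(\Delta_s^{2\ell}-2\Delta_s^\ell\big).
\]
The path $Y^\ell=\sum_{i\in B}\xi_i(X(s_i+\ell+\cdot)-X(s_i+\cdot))$ satisfies
\[
\sum_{i\in B}\xi_i\big(\Delta_{s_i}^{2\ell}-2\Delta^\ell_{s_i}\big)=Y^\ell_\ell-Y^\ell_0,\qquad \sum_{i\in B}\xi_i\Delta^L_{s_i}=Y^L_0 .
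\]
By \eqref{zero} and \eqref{kh}, each scale $\ell$, including $\ell=L$, contributes to the left-hand side of \eqref{neg} an amount
\[
\lesssim\frac\eps\ell\,\ell^\alpha\Big(\frac{\min(\ell,H)}\eps\Big)^{1/2}(H+\ell)^{1/p}.
\]
For $\ell\le H$ this is at most $C(\eps/\ell)^\kappa\ell^\alpha H^{1/p}$, which is non-decreasing in $\ell$. For $\ell\ge H$ it is at most $C(\eps H)^{1/2}\ell^{\alpha+1/p-1}$, which is decreasing in $\ell$. At $\ell=H$ both bounds are at most $C(\eps/H)^\kappa H^{\alpha+1/p}$. There are $O(\log(1/\eps))$ scales, so \eqref{neg} follows.

\emph{Step 3: a multilinear inequality.} Let $n=\lfloor\gamma\rfloor$ and $1\le j\le n$. Let $Q:E^j\to W^{\alpha,q}$ be bounded and $j$-linear, let $\pi_1,\dots,\pi_{j-1}$ map $B$ into finite index sets, and let $y^l_k\in E$. Then
\begin{equation}\label{multi}
\begin{split}
&\sum_{i\in B}\big|\langle Q(y^1_{\pi_1(i)},\dots,y^{j-1}_{\pi_{j-1}(i)},\Delta_i),\Delta_i\rangle\big|\\
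&\qquad\le\|Q\|\ \tn{\textstyle\sum_{B}\xi_i\Delta_i}\ \tn{\textstyle\sum_{B}\xi_i\Delta_i}_{-\alpha}\ \displaystyle\prod_{l<j}\tn{\textstyle\sum_k\xi_ky^l_k}.
\end{split}
\end{equation}
Indeed, take independent families of signs $\xi^1,\dots,\xi^j$, and let $c_i=\pm1$ be the sign of the $i$-th pairing. The left-hand side equals
\[
\E_\xi\Big\langle Q\Big(\sum_k\xi_k^1y_k^1,\dots,\sum_k\xi^{j-1}_ky_k^{j-1},\sum_{i\in B}\xi_i^j\Delta_i\Big),\ \sum_{i\in B}c_i\,\xi^1_{\pi_1(i)}\cdots\xi^{j-1}_{\pi_{j-1}(i)}\,\xi^j_i\,\Delta_i\Big\rangle .
\]
The coefficients in the last sum are again independent symmetric signs. Since $j+1<p$, H\"older's inequality gives \eqref{multi}.

\emph{Step 4: dyadic summation.} Put $G=DF$. For a map $P$ with values in $W^{\alpha,q}$, let
\[
\rho_i(P)=\int_0^1\langle P(z_i+\tau\Delta_i)-P(z_i),\Delta_i\rangle\,d\tau,
\]
so that $R^\eps_{s_i}=\rho_i(G)$. All the points involved lie in a compact convex set independent of $\eps\le1$ and $a$. On this set the derivatives of $G$ up to order $n$ are bounded, and the last one is $(\gamma-n)$-H\"older continuous. Let $P_i$ be the Taylor polynomial of $G$ of degree $n$ at $z_i$. By \eqref{kh} and \eqref{neg} with $H=\eps$,
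\begin{equation}\label{bottom}
\sum_i|\rho_i(G-P_i)|\le C\sum_i\|\Delta_i\|^\gamma\|\Delta_i\|_{-\alpha}\lesssim\eps^\sigma .
\end{equation}

Let $i(k)=2^k\lfloor i/2^k\rfloor$, and let $k_0$ be the least integer with $2^{k_0}\eps>T$. Then
\[
P_i=P_0+\sum_{k<k_0}\big(P_{i(k)}-P_{i(k+1)}\big).
\]
Fix a level $k\le k_0$, put $H=2^k\eps$, and consider a block $B=\{i:i(k)=b\}$. Set $Q_B=P_b-P_{b(k+1)}$ if $k<k_0$, and $Q_B=P_0$ if $k=k_0$. Set also
\[
w_B=\big(H+V(s_b+H)-V(s_b-H)\big)^{1/p}.
\]
For $k<k_0$, \eqref{khz} gives $\|z_b-z_{b(k+1)}\|_E\lesssim w_B$. Taylor's formula for the derivatives of $G$ then shows that
\[
\|Q_B^{(j)}(z_b)\|\lesssim w_B^{\gamma-j},\qquad 1\le j\le n .
\]
This is also true for $k=k_0$, because then $w_B\ge T^{1/p}$.

Expand the polynomial $Q_B$ at $z_b$. Then $\rho_i(Q_B)$ is a fixed linear combination of terms
\[
\big\langle Q_B^{(j)}(z_b)(v_1,\dots,v_{j-1},\Delta_i),\Delta_i\big\rangle,\qquad 1\le j\le n,\quad v_l\in\{z_i-z_b,\ \Delta_i\}.
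\]
Substitute $z_i-z_b=\sum_{l<k}(z_{i(l)}-z_{i(l+1)})$. For fixed $l$, the summand depends on $i$ only through $i(l)$. Distinct values of $i(l)$ give increments of $z$ over disjoint, possibly empty, subintervals of $[s_b,s_b+H]$. We thus obtain $O(k_0^{\,n})$ sums of the form \eqref{multi}. By \eqref{kh} and \eqref{khz}, each of the $j$ factors $\tn{\cdot}$ is $\lesssim w_B$. Together with \eqref{neg}, this gives
\[
\sum_{i\in B}|\rho_i(Q_B)|\lesssim w_B^\gamma\,(\eps/H)^\kappa H^{\alpha+1/p}.
\]
There are at most $C/H$ blocks at level $k$, and $\sum_Bw_B^p\le C$. Hence $\sum_Bw_B^\gamma\le CH^{\gamma/p-1}$, and level $k$ contributes
\[
\lesssim(\eps/H)^\kappa H^\sigma\le C\eps^{\min(\kappa,\sigma)} .
\]
Summing over the levels and adding \eqref{bottom}, we get $\sum_i|R^\eps_{s_i}|\le C\eps^{\min(\kappa,\sigma)-c\delta}$. It remains to choose $\varrho$ close enough to $2$.
\end{proof}

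\begin{proof}[Proof of Theorem \ref{main}, positive part]
The first assertion of (ii) follows from Propositions \ref{red} and \ref{low}. In (i), (b) clearly implies (c). Assume (a), with $\alpha<1$.

Proposition \ref{red} applies, with $\gamma$ replaced by a number slightly below $1$ if $\gamma>1$. So we need only \eqref{goal}. Admissibility gives \eqref{besov} for every $b<\beta$. This is clear in the continuous case. In the case with jumps it follows from $\int|X(u+\ell)-X(u)|^\varrho\,du\le\ell\sup V$, taking $\varrho=p$ if $p>2$, and $\varrho$ close to $2$ if $p=2$.

If $\gamma<1$, Proposition \ref{low} applies. If $\gamma>1$ and $\alpha+2\beta>1$, it applies after lowering $\gamma$ slightly below $1$. In the remaining case, $\beta=1/p$ and $0<\alpha\le1-2/p$. Since $\alpha>0$, we can lower $\gamma$, if necessary, to a non-integer in $(1,p-1)$ while keeping (a). Proposition \ref{high} then applies.
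\end{proof}

\section{Optimality}\label{s4}

The functionals in this section do not depend on $x$, and $\ell$ runs over the small numbers of the form $2^{-j}$.

\subsection{Roughness of the solution}

Let $k$ be the continuous function supported in $[0,3]$ which takes the values $0,-1,1,0$ at $0,1,2,3$ and is affine in between. Put
\[
U_\ell(u)=\frac1\ell\int_0^\ell\big(X(u+2\ell+v)-2X(u+\ell+v)+X(u+v)\big)\,dv=-\frac1\ell\int k'\Big(\frac{w-u}\ell\Big)X(w)\,dw .
\]

\begin{definition}\label{rough}
Let $2\le m\le p$ and $0<b<1$. We call $X$ \emph{$(m,b)$-rough} if there are $c>0$, an open interval $J$ of length less than $r$ with $\bar J\subset(-r,T)$, and a compact interval $J_0\subset J$, with the following properties. The family $\ell^{-b}\|X(\cdot+\ell)-X\|_{L^m(J)}$ is bounded in probability, and
\[
P\big(\|U_\ell\|_{L^m(J_0)}\ge c\ell^b\big)\ge c\qquad\text{for all small }\ell .
\]
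\end{definition}

\begin{lemma}\label{isrough}
In the setting of Definition \ref{index}, and for any initial datum, $X$ is $(2,\frac12)$-rough and $(1/\beta,\beta)$-rough. If $0<b<1$ and $\eta(\theta)=\sum_{j\ge0}2^{-jb}\cos(2^j\theta)\,e_1$, then any solution starting from $\eta$ is $(2,b)$-rough.
\end{lemma}

\begin{proof}
For the first assertion we take $\bar J\subset(0,T)$ and $b=1/m$. The upper bound follows from $|X(u+\ell)-X(u)|^m\le(2\sup_{[0,T]}|X|)^{m-2}|X(u+\ell)-X(u)|^2$ and \eqref{osc}.

Suppose that $X$ has jumps. Almost surely there is none at $T$, so we can choose $J_0$ whose interior contains a jump time $u_0$ with positive probability. On this event, $U_\ell(u_0-\ell v)\to k(v)(X(u_0)-X(u_0-))$ uniformly in $v\in[0,3]$. Hence $\liminf\ell^{-1}\|U_\ell\|^m_{L^m(J_0)}>0$ there, for every $m$, and Fatou's lemma gives the lower bound.

If $X$ is continuous, choose $J_0$ on which $\Tr[X]$ increases with positive probability, and localise. Up to a term $O(\ell)$, $U_\ell(u)$ equals $\int k((w-u)/\ell)\,dM(w)$. Subtract $\int k((w-u)/\ell)^2\,d\Tr[X]_w$ from the squared norm of this integral. The difference is $\mathcal F_{u+3\ell}$-measurable, is centred given $\mathcal F_u$, and has second moment $O(\ell^2)$. Its integral over $J_0$ therefore has second moment $O(\ell^3)$. Thus
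\[
\ell^{-1}\|U_\ell\|^2_{L^2(J_0)}\longrightarrow\|k\|_{L^2}^2\int_{J_0}d\Tr[X]\qquad\text{in probability}.
\]

For the second assertion take $\bar J\subset(-r,0)$. The function $\eta$ is $b$-H\"older continuous, which gives the upper bound. On $J_0$,
\[
U_\ell(u)=\operatorname{Re}\sum_j2^{-jb}\,\upsilon(2^j\ell)\,e^{\mathrm i2^ju}\,e_1,\qquad\upsilon(\xi)=\frac{(e^{\mathrm i\xi}-1)^3}{\mathrm i\xi}.
\]
The function $\upsilon$ is bounded and $\upsilon(1)\ne0$. Integrate against $\phi(u)e^{-\mathrm iu/\ell}$, where $\phi$ is smooth, supported in $J_0$, and has integral one. All frequencies other than $1/\ell$ differ from it by at least $1/(2\ell)$. The result is therefore $\frac12\upsilon(1)\ell^be_1+O(\ell)$, which proves the lower bound.
\end{proof}

Given $J_0$ and $J$, there is $t_0\in(0,T)$ with $\bar J\subset(t_0-r,t_0)$. We can therefore fix an open interval $\Theta$ and a function $\chi\in C_c^\infty(0,T)$, with $\chi\ge0$ and $\int\chi=1$, such that
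\begin{equation}\label{geo}
J_0\subset t+\Theta,\qquad t+\bar\Theta\subset J,\qquad\bar J\subset(t-r,t)\qquad\text{for all }t\in\operatorname{supp}\chi .
\end{equation}

\begin{lemma}[Gliding hump]\label{hump}
Let $F_n$ satisfy $\Hy{1,0}$, with $\sup_{s\le T}\|DF_n(s,X_s)\|_{L^q}\to0$ a.s. Suppose that $P(|I_T^{\eps_n}(F_n)|\ge c)\ge c$ for some $c>0$ and some $\eps_n\to0$. Then there is a subsequence $(n_j)$ such that $I_T^\eps(F)$ does not converge in probability whenever $DF=\sum_jDF_{n_j}$ pointwise.
\end{lemma}

\begin{proof}
For $\eps\le1$ we have $|I_T^\eps(F_n)|\le Z_n/\eps$, where $Z_n=2T\sup_s\|X_s\|\,\sup_{s}\|DF_n(s,X_s)\|_{L^q}$ tends to $0$ a.s. Suppose that $n_1,\dots,n_{j-1}$ have been chosen, and let $F_{<j}$ be the sum of the corresponding functionals. By the positive part of Theorem \ref{main}(ii), there is $\eps_j'<\min(1/j,\eps_{n_{j-1}})$ such that
\[
P\big(|I_T^\eps(F_{<j})-I_T^{\eps_j'}(F_{<j})|>2^{-j}\big)\le2^{-j}\qquad\text{for all }\eps\le\eps_j' .
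\]
Choose $n_j>n_{j-1}$ with $\eps_{n_j}\le\eps_j'$ and $P(Z_{n_j}>2^{-j}\eps_j')\le2^{-j}$. Then
\[
I_T^{\eps_{n_j}}(F)-I_T^{\eps'_j}(F)-I_T^{\eps_{n_j}}(F_{n_j})\longrightarrow0\qquad\text{in probability}.
\]
Hence $I^\eps_T(F)$ is not Cauchy in probability.
\end{proof}

\subsection{Convex building blocks}

\begin{proposition}\label{convex}
Statement (c) of Theorem \ref{main} fails in each of the following cases.
\begin{description}
\item[(i)] $X$ is $(m,b)$-rough, $\gamma>0$, $\alpha=1-(1+\gamma)b>0$, and either $m=2$ or $1+\gamma<m$.
\item[(ii)] $X$ is $(2,\frac12)$-rough and $\alpha=0$. In this case $F$ can be taken to be $\chi(t)$ times a bounded quadratic form on $L^2$.
\end{description}
\end{proposition}

\begin{proof}
For $\theta\in\Theta$ put
\[
S_\ell\eta(\theta)=\frac1\ell\int_0^\ell\big(\eta(\theta+\ell+v)-\eta(\theta+v)\big)\,dv .
\]
The operators $S_\ell:L^p\to L^m(\Theta)$ are uniformly bounded, and $S_\ell\Delta_s^\ell=U_\ell(s+\cdot)$. The adjoint $S^*_\ell$ is convolution with a kernel of $L^1$-norm $2$ and total variation $4/\ell$. The conjugate exponent $m'$ is at least $q$. By \eqref{interp}, the norm of $S_\ell^*:L^{m'}(\Theta)\to W^{\alpha',q}$ is thus at most $C\ell^{-\alpha'}$ for every $\alpha'\in[0,1]$.

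(i) Choose $L$ such that $\|X(\cdot+\ell)-X\|_{L^m(J)}\le L\ell^b$ with probability at least $1-c/2$, for each $\ell$. Let $\psi\in C_c^\infty(\R)$ equal the identity near $[0,L^m]$, and set
\[
\Psi(y)=\psi\big(\|y\|_{L^m(\Theta)}^m\big),\qquad F_\ell(t,\eta)=\chi(t)\,\ell\,\Psi(\ell^{-b}S_\ell\eta).
\]
Let $n=\lfloor\gamma\rfloor$, and pick $\gamma'\in(\gamma,n+1)$, with $1+\gamma'<m$ if $m>2$. The gradient $D\Psi$ and its derivatives up to order $n$ are bounded, and the last one is globally $(\gamma'-n)$-H\"older continuous. This is clear for $m=2$. For $m>2$ it follows from H\"older's inequality, since the increments of the $(n+1)$-th derivative of $|v|^m$ on $\R^d$ are at most $C(|v|+|v'|)^{m-1-\gamma'}|v-v'|^{\gamma'-n}$.

We have $DF_\ell=\chi\,\ell^{1-b}S_\ell^*D\Psi(\ell^{-b}S_\ell\eta)$. So $F_\ell$ satisfies $\Hy{1,0}$, and $\|DF_\ell\|_{L^q}\le C\ell^{1-b}$. As a map into $W^{\alpha,q}$, the $j$-th derivative of $DF_\ell$ in $\eta$ is bounded by $C\ell^{(\gamma-j)b}$ for $0\le j\le n$. The $n$-th derivative has $(\gamma'-n)$-H\"older constant at most $C\ell^{(\gamma-\gamma')b}$. Since
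\[
\sum_\ell\min\big(\ell^{(\gamma-n)b},\ \delta^{\gamma'-n}\ell^{(\gamma-\gamma')b}\big)\le C\delta^{\gamma-n},\qquad\delta>0,
\]
every subseries of $\sum_\ell F_\ell$ can be differentiated term by term and satisfies $\Hy{\alpha,\gamma}$.

With probability at least $c/2$, both $\|X(\cdot+\ell)-X\|_{L^m(J)}\le L\ell^b$ and $\|U_\ell\|_{L^m(J_0)}\ge c\ell^b$. On this event, for small $\ell$ and $s\in\operatorname{supp}\chi$, the norms of $S_\ell X_s$ and $S_\ell X_{s+\ell}$ are at most $L\ell^b$, by \eqref{geo}. The cut-off $\psi$ is then inactive. For $m\ge2$ we have the uniform convexity inequality
\[
|v+w|^m-|v|^m-m|v|^{m-2}v\cdot w\ge c_m|w|^m,\qquad v,w\in\R^d,
\]
with $c_m>0$. Hence the remainder of $F_\ell$ satisfies
\[
R^\ell_s\ge c_m\,\chi(s)\,\ell^{1-mb}\|U_\ell\|^m_{L^m(J_0)}\ge c_mc^m\,\chi(s)\,\ell .
\]
On the other hand,
\begin{equation}\label{tele}
I^\ell_T(F_\ell)+\frac1\ell\int_0^TR_s^\ell\,ds=\int_0^T\big(\chi(s-\ell)-\chi(s)\big)\Psi(\ell^{-b}S_\ell X_s)\,ds\longrightarrow0 .
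\end{equation}
Therefore $I_T^\ell(F_\ell)\le-c_mc^m/2$ with probability at least $c/4$ for small $\ell$. Lemma \ref{hump} concludes the proof of (i).

(ii) Take $m=2$, $b=1/2$ and no cut-off, that is, $F_\ell(t,\eta)=\chi(t)\|S_\ell\eta\|_{L^2(\Theta)}^2$. The lower bound on $R^\ell_s$ is unchanged. The operators $S_\ell$ tend to zero strongly, hence uniformly on the compact set $\{X_s:s\le T\}$. Thus $DF_\ell(s,X_s)\to0$ uniformly in $s$, and \eqref{tele} still holds a.s. Finally, $S_\ell$ is the restriction of a Fourier multiplier of modulus at most $C\min(\ell|\xi|,(\ell|\xi|)^{-1})$. By Plancherel's theorem, $\sum_\ell\|S_\ell\eta\|_{L^2}^2\le C\|\eta\|^2_{L^2}$. Every subseries is therefore $\chi(t)$ times a bounded quadratic form, and Lemma \ref{hump} applies again.
\end{proof}

\subsection{The endpoint $\gamma=0$}

For $\gamma=0$, the gradients of the preceding blocks are not summable in the critical space. We use a different construction, whose only input is that the distributional derivative of the path is an unbounded functional on that space.

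\begin{proposition}\label{endpoint}
Let $X$ be $(m,b)$-rough and $\alpha=1-b$. There is $F\in C^{1,1,2}$ such that $DF(t,\cdot):L^p\to W^{\alpha,q}$ is bounded and uniformly continuous, uniformly in $t$, and $I_T^\eps(F)$ does not converge in probability.
\end{proposition}

\begin{proof}
For a smooth compactly supported $\R^d$-valued function $\varphi$, let $\|\varphi\|_*$ be its norm in $W^{\alpha,q}(\R)$. For a path $y$ put
\[
\Lambda_0(y,\varphi)=-\int\varphi'\cdot y\,du,\qquad\Lambda_\eps(y,\varphi)=\int\varphi(u)\cdot\frac{y(u+\eps)-y(u)}\eps\,du .
\]
Then $\Lambda_\eps(y,\varphi)\to\Lambda_0(y,\varphi)$ as $\eps\to0$. Let $\Omega_0$ be the event that $\|U_\ell\|_{L^m(J_0)}\ge c\ell^b$ for infinitely many $\ell$. We have $P(\Omega_0)\ge c$.

\emph{Step 1: on $\Omega_0$, the functional $\Lambda_0(X,\cdot)$ is unbounded on $(C_c^\infty(J),\|\cdot\|_*)$.} For each of these infinitely many $\ell$, choose a smooth $v_\ell$ supported in $J_0$, with $\|v_\ell\|_{L^{m'}}\le1$ and $\int v_\ell\cdot U_\ell\ge c\ell^b/2$. Set
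\[
\varphi_\ell(w)=\ell^{-b}\int k\Big(\frac{w-u}\ell\Big)v_\ell(u)\,du .
\]
For small $\ell$, this function belongs to $C_c^\infty(J)$ and satisfies
\[
\Lambda_0(X,\varphi_\ell)\ge c/2,\qquad\|\varphi_\ell\|_{L^q}\le C\ell^\alpha,\qquad\|\varphi_\ell'\|_{L^q}\le C\ell^{\alpha-1}.
\]
Let $\varphi$ be the sum of $N$ of these functions, with distinct $\ell$. Then
\[
\delta^{-\alpha}\|\varphi(\cdot+\delta)-\varphi\|_{L^q}\le C\sum_\ell\min\big((\ell/\delta)^\alpha,(\delta/\ell)^{1-\alpha}\big),\qquad\delta>0 .
\]
The right-hand side is bounded independently of $N$ and $\delta$, and its integral against $d\delta/\delta$ is at most $CN$. Hence $\|\varphi\|_*\le CN^{1/q}$, whereas $\Lambda_0(X,\varphi)\ge cN/2$. Since $q>1$, the claim follows.

\emph{Step 2: choice of directions.} Fix $n\in\{2,4,8,\dots\}$. On $\Omega_0$ there is $\varphi\in C_c^\infty(J)$ with $\|\varphi\|_*<1/n$ and $\Lambda_0(X,\varphi)>2$. Then $\Lambda_\eps(X,\varphi)>2$ for all small $\eps$. For each such $\eps$, the functional $\Lambda_\eps(X,\cdot)$ is continuous, while the kernel of the unbounded functional $\Lambda_0(X,\cdot)$ is dense. So there is $\tilde\varphi\in C_c^\infty(J)$ with
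\[
\|\tilde\varphi\|_*<1/n,\qquad\Lambda_0(X,\tilde\varphi)=0,\qquad\Lambda_\eps(X,\tilde\varphi)>2 .
\]
Let $(\varphi_i)$ be a deterministic sequence that is $C^1$-dense in $\{\varphi\in C_c^\infty(J):\|\varphi\|_*<1/n\}$. Put
\[
\mathcal O=(-1/n,1/n)\times(2,\infty),\qquad L_i(y)=\big(\Lambda_0(y,\varphi_i),\Lambda_\eps(y,\varphi_i)\big).
\]
On $\Omega_0$, for every small $\eps$, some $L_i(X)$ lies in $\mathcal O$. By Fatou's lemma we can fix $\eps=\eps_n<1/n$, as small as we wish, and an integer $N$, such that this happens for some $i\le N$ with probability greater than $c/2$.

Take $\vartheta\in C_c^\infty(\mathcal O)$ with $0\le\vartheta\le1$, and define
\[
\pi_i(y)=\vartheta(L_i(y))\prod_{j<i}\big(1-\vartheta(L_j(y))\big),\qquad i\le N .
\]
Then $\pi_i\ge0$ and $\sum_i\pi_i\le1$, and $\pi_i(y)\ne0$ implies $L_i(y)\in\mathcal O$. If $\vartheta=1$ on a large enough compact subset of $\mathcal O$, the event $\Omega_1=\{\pi_i(X)=1\text{ for some }i\}$ has probability at least $c/2$.

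\emph{Step 3: oscillation.} For $\lambda\ge1$ and $\tau\in\{0,\frac\pi2\}$ set
\[
\Phi(y)=\frac1\lambda\sum_{i\le N}\pi_i(y)\sin\Big(\lambda\int\varphi_i\cdot y+\tau\Big),\qquad F_n(t,\eta)=\chi(t)\,\Phi\big(\eta(\cdot-t)\big).
\]
The functional $\Phi$ is a smooth function, with bounded derivatives, of the integrals of $y$ against finitely many test functions supported in $J+[0,\eps]$. By \eqref{geo}, for small $\eps$ the functional $F_n$ is well defined and satisfies $\Hy{1,0}$. Moreover,
\[
D\Phi(y)=\sum_{i\le N}\pi_i(y)\cos\Big(\lambda\int\varphi_i\cdot y+\tau\Big)\varphi_i+\frac1\lambda\,\Xi(y),
\]
where $\Xi(y)$ is a combination of those test functions, with coefficients bounded independently of $y$, $\lambda$ and $\tau$. With $y=\eta(\cdot-t)$, we have
\[
DF_n=\chi(t)\,D\Phi(y)(t+\cdot),\qquad\partial_tF_n=\chi'(t)\Phi(y)-\chi(t)\,\Lambda_0\big(y,D\Phi(y)\big).
\]
Recall that $\|\varphi_i\|_*<1/n$, and that $|\Lambda_0(y,\varphi_i)|<1/n$ whenever $\pi_i(y)\ne0$. For all large $\lambda$ it follows that
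\begin{equation}\label{small}
|F_n|+\|DF_n\|_{W^{\alpha,q}}+\frac{|\partial_tF_n|}{1+\|\eta\|}\le\frac Cn
\end{equation}
everywhere, with $C$ independent of $n$.

Finally, $I_T^\eps(F_n)=\Lambda_\eps(X,D\Phi(X))$. On $\Omega_1$, with $i$ the index for which $\pi_i(X)=1$, this equals
\[
\cos\Big(\lambda\int\varphi_i\cdot X+\tau\Big)\Lambda_\eps(X,\varphi_i)+\frac1\lambda\Lambda_\eps\big(X,\Xi(X)\big).
\]
Take $\lambda$ so large that, for both values of $\tau$, the last term has modulus less than $\sqrt2-1$ outside an event of probability $c/8$. For one of the two values of $\tau$, the first term has modulus at least $\sqrt2$ on a subset of $\Omega_1$ of probability at least $c/4$. Thus $P(|I_T^{\eps_n}(F_n)|\ge1)\ge c/8$.

By \eqref{small}, every subseries of $F_2+F_4+F_8+\cdots$ belongs to $C^{1,1,2}$. Its gradient is a uniform limit of bounded maps into $W^{\alpha,q}$, each Lipschitz in $\eta$ uniformly in $t$. Lemma \ref{hump} completes the proof.
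\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, negative part]
(i) Suppose that (a) fails. If $\alpha=0$, apply Lemma \ref{isrough} and Proposition \ref{convex}(ii). Otherwise $0<\alpha\le1-(1+\gamma)\beta$. By monotonicity we may assume equality. Then $1+\gamma<1/\beta$, and we apply Proposition \ref{convex}(i) or Proposition \ref{endpoint} with $(m,b)=(1/\beta,\beta)$.

(ii) By monotonicity we may assume that $0<\alpha<1$. Take the initial segment of Lemma \ref{isrough} with $b=(1-\alpha)/(1+\gamma)$, and apply the same propositions with $m=2$.
\end{proof}

\section{It\^o's formula without Sobolev regularity}\label{s5}

By Theorem \ref{main}, no amount of smoothness is sufficient when $\alpha=0$. We now decide which twice differentiable functionals still admit a forward integral, in the following setting.

\begin{assumption}[$\mathbf S$]
The decomposition \eqref{dec} holds on all of $[-r,T]$, for some extension of the filtration to negative times. Moreover, either $p=2$ or $X$ is continuous.
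\end{assumption}

The first requirement holds if $\eta$ is Lipschitz and $\eta(0)=x$, and also if the initial datum was produced by an earlier run of an SFDDE.

Let $A$ be a bounded symmetric bilinear form on $L^p$, and let $\one^\eps_\theta$ be the indicator of $[\theta-\eps,\theta)\cap(-r,0)$. For $\theta,\theta'\in\R$ define the $d\times d$ matrices
\[
K_\eps(\theta,\theta')=\big(A(\one^\eps_\theta e_i,\one^\eps_{\theta'}e_j)\big)_{i,j},\qquad a_\eps(\theta)=\eps^{-1}K_\eps(\theta,\theta).
\]
The function $a_\eps$ vanishes outside $(-r,\eps)$. With $p^*=p/(p-2)\in(1,\infty]$, we prove in the Appendix that
\begin{equation}\label{forms}
\|a_\eps\|_{L^{p^*}(\R)}\le C\|A\|,\qquad\iint|K_\eps(\theta,\theta')|^2\,d\theta\,d\theta'\le C\|A\|^2\eps^{2+1/p}.
\end{equation}

\begin{definition}
The form $A$ \emph{has a diagonal} if $\int_Ja_\eps\,d\theta$ converges as $\eps\downarrow0$ for every interval $J\subset(-r,0)$.
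\end{definition}

By \eqref{forms}, the limit is then $\int_Ja\,d\theta$ for a unique $a\in L^{p^*}(-r,0)$, called the \emph{diagonal} of $A$, and $\|a\|_{L^{p^*}}\le C\|A\|$. We extend $a$ by zero. Since $|\int_Ja_\eps|\le C\|A\||J|^{2/p}$, the convergence is uniform over all intervals $J\subset\R$. The forms with a diagonal make up a closed subspace, and so do those with diagonal zero.

For a step function $s\mapsto a_s\in L^{p^*}$, the integral
\begin{equation}\label{corr}
\int_0^t\int_{(s-r,s]}\Tr\big[a_s(u-s)\,d[X]_u\big]\,ds
\end{equation}
does not depend on the representatives of the $a_s$, by Fubini's theorem. Under $(\mathbf S)$ it is bounded by $C(\omega)\sup_s\|a_s\|_{L^{p^*}}$, because either $p^*=\infty$ or $[X]$ is Lipschitz. We extend \eqref{corr} by continuity to c\`adl\`ag maps $s\mapsto a_s$.

\begin{theorem}[It\^o's formula with a second order memory term]\label{second}
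Let $F\in C^{1,1,2}$ have a second Fr\'echet derivative $D^2F$ in the segment, jointly continuous in the norm of bilinear forms on $L^p$. The following are equivalent:
\begin{enumerate}
\item[(a)] each form $D^2F(t,\eta,x)$ has a diagonal $a(t,\eta,x)$;
\item[(b)] $I^\eps(F)$ converges ucp for every equation \eqref{sfdde} whose solution satisfies $(\mathbf S)$.
\end{enumerate}
In this case, for all these solutions,
\begin{equation}\label{ito2}
F(z_t)=F(z_0)+\mathcal J_t(F)+\int_0^t\langle DF(z_s),dX_s\rangle+\frac12\int_0^t\int_{(s-r,s]}\Tr\big[a(z_s)(u-s)\,d[X]_u\big]\,ds .
\end{equation}
Formula \eqref{ito} holds for all these solutions if and only if all the diagonals exist and vanish.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction.} After localising, $\E\|\Delta_s^\eps\|^2\le C\eps$. This follows from the It\^o isometry if $p=2$, and from the Burkholder--Davis--Gundy inequality if $X$ is continuous. So $\eps^{-1}\int_0^T\|\Delta_s^\eps\|^2ds$ is bounded in probability. Proposition \ref{red} applies with $\alpha=0$ and $\gamma$ close to $1$. Taylor's formula of order two then gives
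\begin{equation}\label{IQ}
I^\eps(F)+\tfrac12Q^\eps\longrightarrow\Gamma\quad\text{ucp},\qquad\text{where } Q_t^\eps=\frac1\eps\int_0^tD^2F(z_s)(\Delta^\eps_s,\Delta_s^\eps)\,ds .
\end{equation}

\emph{Step 2: a fixed form.} We claim that, for every bounded symmetric form $A$,
\begin{equation}\label{fixed}
\int_0^T\Big|\frac1\eps A(\Delta_s^\eps,\Delta_s^\eps)-\int\Tr\big[a_\eps(u-s)\,d[X]_u\big]\Big|\,ds\longrightarrow0\quad\text{in probability}.
\end{equation}
We localise. The drift changes $\Delta_s^\eps$ by $O(\eps)$ and does not affect $[X]$, so we may assume that $X=M$. Along partitions $(u_j)$ with vanishing mesh, $\Delta_s^\eps$ is the limit in $L^p$ of
\[
\sum_j\one^\eps_{u_j-s}\big(M(u_{j+1})-M(u_j)\big),
\]
by right continuity and dominated convergence. Insert these sums in $A$. Since $K_\eps$ is continuous, the terms with equal indices converge in probability to $\eps\int\Tr[a_\eps(u-s)\,d[X]_u]$. The other terms form a martingale sum. By two applications of the It\^o isometry, its second moment is at most
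\[
C\sum_{j,j'}|K_\eps(u_j-s,u_{j'}-s)|^2(u_{j+1}-u_j)(u_{j'+1}-u_{j'}).
\]
By Fatou's lemma and \eqref{forms}, the integrand in \eqref{fixed} has second moment at most $C\|A\|^2\eps^{1/p}$. This proves the claim.

\emph{Step 3: (a) implies (b) and \eqref{ito2}.} If $A$ has diagonal $a$, then
\[
\int_0^t\int\Tr\big[a_\eps(u-s)\,d[X]_u\big]\,ds=\int\Tr\Big[\Big(\int_{u-t}^ua_\eps\,d\theta\Big)d[X]_u\Big]
\]
converges uniformly in $t$ to \eqref{corr} with $a_s\equiv a$. By \eqref{fixed}, $\eps^{-1}\int_0^\cdot A(\Delta_s^\eps,\Delta_s^\eps)\,ds$ has the same limit ucp.

The range of $D^2F$ is separable, and $s\mapsto D^2F(z_s)$ is c\`adl\`ag. Given $\delta>0$, there are therefore an integer $N$ and a finite subset of the range with the following property. With probability at least $1-\delta$, the path of $D^2F(z_s)$ is uniformly within $\delta$ of a step function with at most $N$ steps and with values in that subset. For such step functions the convergence has just been proved. The approximation changes $Q^\eps$ and its proposed limit by at most $\delta$ times a quantity bounded in probability. Hence $Q^\eps$ converges ucp to \eqref{corr} with $a_s=a(z_s)$, and \eqref{IQ} gives \eqref{ito2}.

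\emph{Step 4: (b) implies (a).} By closedness and density, it suffices to treat $A=D^2F(t_0,\eta_0,\eta_0(0))$, with $t_0<T$ and $\eta_0$ Lipschitz. Fix an interval $J\subset(-r,0)$ and a unit vector $v$, and put $c_\eps=\int_Jv\cdot a_\eps v\,d\theta$. Let $y$ be a Lipschitz path with $y_{t_0}=\eta_0$, and let $W$ be a real Brownian motion on $[-r,T]$. For $\sigma>0$, the process
\[
X(u)=y(u)+\sigma v\int_{-r}^u\one_{t_0+J}(w)\,dW(w)
\]
solves an equation \eqref{sfdde} whose coefficients depend only on time, and it satisfies $(\mathbf S)$. By \eqref{fixed}, for small $\ell>0$,
\begin{equation}\label{test}
\frac{Q^\eps_{t_0+\ell}-Q^\eps_{t_0}}{\sigma^2\ell}=\frac1\ell\int_0^\ell\int_{J-w}v\cdot a_\eps v\,d\theta\,dw+\mathcal E_\eps+o(1)
\end{equation}
in probability as $\eps\to0$, where
\[
|\mathcal E_\eps|\le\sup_{t_0\le s\le t_0+\ell}\|D^2F(z_s)-A\|\cdot\frac1{\sigma^2\ell\eps}\int_{t_0}^{t_0+\ell}\|\Delta_s^\eps\|^2\,ds .
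\]
The first factor tends to $0$ in probability as $\sigma,\ell\to0$. The expectation of the second has an upper limit, as $\eps\to0$, bounded independently of $\sigma$ and $\ell$. The double integral term in \eqref{test} differs from $c_\eps$ by at most $C\|A\|\ell^{2/p}$.

Given $\delta>0$, we can thus fix $\sigma$ and $\ell$ so that, for all small $\eps$, the left-hand side of \eqref{test} is within $\delta$ of the number $c_\eps$ with probability at least $3/4$. By (b) and \eqref{IQ}, this left-hand side converges in probability. Hence $\limsup_{\eps,\eps'\to0}|c_\eps-c_{\eps'}|\le2\delta$. So $c_\eps$ converges, and (a) follows by polarisation in $v$.

If \eqref{ito} holds for all solutions satisfying $(\mathbf S)$, then $Q^\eps\to0$, and the same argument gives $c_\eps\to0$. The converse is contained in \eqref{ito2}.
\end{proof}

\begin{example}
Let $p=2$. For $\phi,\phi'\in L^2$ and a fixed $\theta$, we have $\eps^{-1}\langle\phi,\one^\eps_\theta e_i\rangle\langle\phi',\one^\eps_\theta e_j\rangle\to0$, by the Cauchy--Schwarz inequality. So forms of finite rank, and hence all compact forms, have diagonal zero. The form $\int\eta\cdot a\eta\,d\theta$, with $a$ bounded and symmetric, has diagonal $a$. For continuous processes, the cases of square integrable kernels and of these multiplication forms are due to Di Girolami and Russo \cite{DGR}. The autocorrelation $\int_{\rho-r}^0\eta(\theta)\cdot\eta(\theta-\rho)\,d\theta$, with $0<\rho<r$, is not compact, but $a_\eps=0$ for $\eps<\rho$. It therefore satisfies \eqref{ito} under $(\mathbf S)$, with no additional term.
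\end{example}

\appendix
\section{Appendix: two estimates for bilinear forms}

\begin{proof}[Proof of \eqref{forms}]
We treat one entry of $K_\eps$, denoted by $K$. For $\theta,\theta'\in[0,\eps)$, put $\theta_i=\theta+i\eps$ and $\theta'_j=\theta'+j\eps$, where $i,j\in\mathbb Z$. The indicators $\one^\eps_{\theta_i}$ have disjoint supports of length at most $\eps$, and so do the $\one^\eps_{\theta'_j}$. Let $\xi_i$ be independent symmetric signs.

Let $c_i$ be the sign of $K(\theta_i,\theta_i)$. For real numbers $\lambda_i$,
\[
\sum_i\lambda_i^2|K(\theta_i,\theta_i)|=\E_\xi\sum_{i,j}(\xi_i\lambda_i)(\xi_jc_j\lambda_j)K(\theta_i,\theta_j)\le\|A\|\Big(\eps\sum_i|\lambda_i|^p\Big)^{2/p}.
\]
By duality, the sequence $(K(\theta_i,\theta_i))_i$ has $\ell^{p^*}$-norm at most $\|A\|\eps^{2/p}$. Integrating over $\theta$ gives the first estimate, since $1/p^*+2/p=1$.

For the second estimate we use Littlewood's argument \cite{Li}. Put $b_j=(\sum_i|K(\theta_i,\theta'_j)|^2)^{1/2}$. A signed sum of the indicators has norm at most $r^{1/p}$. Hence, by Khintchine's inequality,
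\[
\sum_jb_j\le C\,\E_\xi\sum_j\Big|\sum_i\xi_iK(\theta_i,\theta_j')\Big|\le C\|A\|r^{2/p}.
\]
Also $b_j\le\sum_i|K(\theta_i,\theta_j')|\le\|A\|(r\eps)^{1/p}$. Therefore $\sum_jb_j^2\le C\|A\|^2\eps^{1/p}$, and it remains to integrate over $\theta$ and $\theta'$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} G.~Alberti. A Lusin type theorem for gradients. \emph{J. Funct. Anal.} 100, 1991.
\bibitem{B} D.~R.~Ba\~nos, F.~Cordoni, G.~Di Nunno, L.~Di Persio and E.~E.~R\o se. Stochastic systems with memory and jumps. arXiv:1603.00272.
\bibitem{BLT} B.~Bouchard, G.~Loeper and X.~Tan. A $C^{0,1}$-functional It\^o's formula and its applications in mathematical finance. arXiv:2101.03759.
\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165, 1994.
\bibitem{CF} R.~Cont and D.-A.~Fourni\'e. Change of variable formulas for non-anticipative functionals on path space. \emph{J. Funct. Anal.} 259, 2010.
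\bibitem{CR} A.~Cosso and F.~Russo. Functional It\^o versus Banach space stochastic calculus and strict solutions of semilinear path-dependent equations. arXiv:1505.02926.
\bibitem{DFR} C.~Di Girolami, G.~Fabbri and F.~Russo. The covariation for Banach space valued processes and applications. arXiv:1301.5715.
\bibitem{DGR} C.~Di Girolami and F.~Russo. Generalized covariation for Banach space valued processes, It\^o formula and applications. \emph{Osaka J. Math.} 51, 2014. arXiv:1012.2484.
\bibitem{FRZ} F.~Flandoli, F.~Russo and G.~Zanco. Infinite-dimensional calculus under weak spatial regularity of the processes. arXiv:1511.05744.
\bibitem{Gu} M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.} 216, 2004.
\bibitem{Le} D.~L\'epingle. La variation d'ordre $p$ des semi-martingales. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 36, 1976.
\bibitem{Li} J.~E.~Littlewood. On bounded bilinear forms in an infinite number of variables. \emph{Quart. J. Math.} 1, 1930.
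\bibitem{Na} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.} 60, 1954.
\bibitem{RV} F.~Russo and P.~Vallois. The generalized covariation process and It\^o formula. \emph{Stochastic Process. Appl.} 59, 1995.
\bibitem{Tr} H.~Triebel. \emph{Interpolation Theory, Function Spaces, Differential Operators}. North-Holland, 1978.
\bibitem{Y} L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67, 1936.
\end{thebibliography}

\end{document}
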